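\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\tol}{\mathrm{tol}}

\title{An Antithetic Multilevel Scheme for the Exact Simulation\\ of Particle Transport in Optically Thick Media}
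\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle that crosses a medium with mean free path of order $\eps$ collides about $\eps^{-2}$ times. Monte Carlo codes either pay for these collisions or replace them by a diffusion approximation, which introduces a bias. We show that both can be avoided. Our algorithm samples \emph{exactly} the time, position and direction at which the particle leaves the domain, is absorbed, or reaches a time horizon. Its expected number of operations is $O(\log(1/\eps))$. The scattering may be anisotropic and need only be Lipschitz continuous in space, the absorption need only be bounded and measurable, and every bounded Lipschitz domain is admitted. The solution of the linear Boltzmann equation with bounded measurable data can therefore be estimated without bias, boundary layers included, to accuracy $\tol$ at cost $O(\tol^{-2}\log(1/\eps))$. The main tool is the antithetic principle of \cite{GS,HS}. An average over equally distributed copies of one short sequence of flights agrees with a coarse diffusion term up to a small pathwise error. This turns the correction to the diffusion approximation into an acceptance probability on each level of a hierarchy of space-time boxes.
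\end{abstract}

\noindent{\bf Keywords:} Linear Boltzmann Equation, Diffusion Limit, Exact Simulation, Multilevel Methods, Antithetic Variates.

\noindent{\bf Subject classification:} 65C05, 82C70, 65M75.

\section{Introduction}

The linear Boltzmann equation describes neutrons in a reactor, radiation in stars and clouds, and light in tissue. It is commonly solved by following particles from collision to collision \cite{LPS}. This has no discretization error, but in an optically thick medium with Knudsen number $\eps\ll1$ one history contains of the order of $\eps^{-2}$ collisions. As $\eps\to0$ the equation tends to a diffusion equation, up to initial and boundary layers \cite{BLP}.

Many methods use this limit to skip collisions. They include the random walk procedure of Fleck and Canfield \cite{FC}, its astrophysical variant \cite{Min}, discrete diffusion Monte Carlo \cite{DUEB}, and asymptotic-preserving particle schemes \cite{DPS}. See \cite{THS,PKKLS} for recent hybrid and low-rank approaches. All of these are approximate. So is the use of tabulated exit laws of homogeneous spheres in rendering \cite{MWM}. The closest work to ours is the multilevel asymptotic-preserving method of \cite{LSV,LS,MRBS}. It controls the bias by adding finer levels, the finest of which resolve individual collisions, and it achieves large savings in experiments. To our knowledge, however, the following problem has remained open.

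\begin{quote}
\emph{Can transport through a thick heterogeneous medium be simulated exactly, or at least without bias and with bounded variance, at a cost that grows more slowly than every power of $1/\eps$?}
\end{quote}

Exact algorithms for diffusions \cite{BR,BZ}, including the recent ones with finite expected cost \cite{BJL}, do not answer this question, because they sample the limit and not the transport process.

Our starting point is the antithetic coupling of Giles and Szpruch \cite{GS}, which Haji-Ali and Stein \cite{HS} extended to stochastic partial differential equations. There, a second fine approximation is formed by swapping consecutive noise increments. It has the same law as the first, but the leading term of its deviation from the coarse approximation has the opposite sign. The average is thus much closer to the coarse approximation than either member, and no bias is added. We apply this principle to the flights of a particle. Neither paper considers transport equations or exact sampling.

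\subsection{Contributions}

We answer the question affirmatively, in its stronger form. Theorem~\ref{thm:main} gives an exact sampler with expected cost $O(\log(1/\eps))$, for time-dependent and stationary problems in every dimension $d\ge2$. This is the order that the walk on spheres \cite{Mu,BB} needs to bring a Brownian particle within distance $\eps$ of a Lipschitz boundary. The sampler uses only point values of the coefficients and requires no precomputation that depends on $\eps$.

The algorithm stores a space-time box in which the particle is uniformly distributed. One step on a box of side $r$ accounts for about $(r/\eps)^2$ collisions. The resulting density is not explicit, and its obvious unbiased estimator has fluctuations of order $r/\eps$. The antithetic average reduces the deviation from a coarse term with known mean to order $\eps/r+r$ (Theorem~\ref{thm:anti}). This is small enough to obtain a non-negative estimator, from which we sample by rejection.

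Several other ingredients are classical: null collisions \cite{Wo}, regeneration by splitting \cite{Nu}, averages over a random orthonormal frame \cite{GM}, and the sweeping (balayage) of measures along a Markov chain \cite{Ro}. The idea of prescribing an occupation function and then correcting the outcome exactly appears, for growth models, in \cite{FL}.

Ours is a complexity result. The constants in the proof are very large, and we report no numerical experiments.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the model and the measure of cost. Section~\ref{sec:cycles} cuts the trajectory into cycles and derives an identity that advances many cycles at once. Section~\ref{sec:anti} constructs the antithetic estimator. The algorithm and the main theorem follow in Section~\ref{sec:ml}, and Section~\ref{sec:concl} lists open questions. The longer proofs are collected in the appendices.

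\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Let $d\ge2$ and $\eps\in(0,1/2]$. We write $\bS$ for the unit sphere of $\bR^d$, $s_d$ for its area, and $dv$ for the uniform probability measure on it. Lebesgue measure of a set is denoted by $|\cdot|$. The norm $\|G\|_{C^3}$ is the largest supremum norm of a partial derivative of order at most three. The letters $c,C$ denote positive constants that may depend on $d$ and on the constants of Assumption~\ref{ass}, but never on $\eps$, the level, or the starting point.

\subsection{The Transport Process}

On an open set $\Omega\subseteq\bR^d$ and up to a time $T\in(0,\infty]$ we consider
\begin{equation}\label{eq:boltz}
\partial_t\psi+\frac1\eps\,v\cdot\nabla_x\psi
=\frac1{\eps^2}\int_\bS\Sigma(x,v\cdot v')\big(\psi(t,x,v')-\psi(t,x,v)\big)\,dv'-a(x)\psi+q,
\end{equation}
with initial value $\psi_0$ and inflow boundary value $\psi_b$.

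\begin{assumption}\label{ass}
There are constants $\kappa,\lambda,\varrho>0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma:\bR^d\times[-1,1]\to[2\kappa,1/2]$ is measurable, and Lipschitz continuous in its first argument, uniformly in the second.
\item $a:\bR^d\to[0,\lambda]$ is measurable.
\item For all $x\in\partial\Omega$ and $r\in(0,1]$, the set $B(x,r)\setminus\Omega$ contains an open ball of radius $\varrho r$.
\item Either $\operatorname{diam}\Omega\le1$, or $T<\infty$. In the second case, constants may depend on an upper bound for $T$.
\end{enumerate}
\end{assumption}

\begin{ex}
The bounds $1/2$ in (i) and $1$ in (iv) are normalizations, reached by rescaling $\eps$, $t$ and $x$. Condition (i) covers isotropic, Rayleigh and Henyey--Greenstein scattering with Lipschitz parameters that range over a compact set of non-degenerate values. Condition (iii) holds for bounded Lipschitz domains, for convex domains and for $\Omega=\bR^d$.
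\end{ex}

The associated particle $(X_t,V_t)$ starts from $(x,v)\in\Omega\times\bS$ and moves with velocity $V_t/\eps$. Its direction jumps to $dv'$ at rate $\eps^{-2}\Sigma(X_t,V_t\cdot v')\,dv'$, and it is absorbed at rate $a(X_t)$. Let $\zeta$ be the minimum of $T$, the absorption time and the first hitting time of $\partial\Omega$. Our aim is to sample the \emph{terminal state}
\[
Y:=(\zeta,X_\zeta,V_\zeta).
\]
For $T<\infty$ and bounded measurable data, we understand the solution of \eqref{eq:boltz} in the mild sense, given by the Feynman--Kac formula (see \cite{LPS})
\begin{equation}\label{eq:FK}
\begin{split}
\psi(T,x,-v)=\bE\Big(&\psi_0(X_\zeta,-V_\zeta)\one_{\{\zeta=T,\,X_\zeta\in\Omega\}}
+\psi_b(T-\zeta,X_\zeta,-V_\zeta)\one_{\{X_\zeta\in\partial\Omega\}}\\
&+\int_0^\zeta q(T-s,X_s,-V_s)\,ds\Big).
\end{split}
\end{equation}
We put
\[
\sigma(x):=\int_\bS\Sigma(x,v\cdot v')\,dv',\qquad
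D(x):=\Big(d\int_\bS(1-v\cdot v')\,\Sigma(x,v\cdot v')\,dv'\Big)^{-1}.
\]
These are the total scattering cross section and the classical diffusion coefficient. Both are Lipschitz, and $D$ takes values in $[D_-,D_+]:=[2/d,1/(2\kappa d)]$. Closeness to termination is measured by
\[
\delta(t,x):=\min\big\{1,\ \operatorname{dist}(x,\Omega^c),\ (T-t)_+^{1/2}\big\},
\]
which is $1$-Lipschitz for the parabolic distance $|x-x'|+|t-t'|^{1/2}$.

\subsection{Cost Model}

We use the real number model. Unit cost is charged for an arithmetic operation, comparison, rounding or elementary function, and for a uniform random number. Unit cost is also charged for a point value of $\Sigma$, $\sigma$, $D$, $a$ or $\delta$, and for finding the first boundary point on a segment. The algorithm contains finitely many fixed constants and piecewise polynomial functions. They depend only on $d$ and on the constants of Assumption~\ref{ass}.

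\section{Cycle Decomposition}\label{sec:cycles}

\subsection{Resets and Frozen Cycles}

We realize the particle by means of events that occur at the constant rate $\eps^{-2}$. At an event at position $x$, one of three things happens.
\begin{itemize}
\item With probability $\kappa$ the direction is redrawn uniformly. This is a \emph{reset}.
\item With probability $p(x,*):=1-\sigma(x)$ the direction is kept.
\item With probability $p(x,v\cdot v')\,dv':=(\Sigma(x,v\cdot v')-\kappa)\,dv'$ it changes from $v$ to $v'$.
\end{itemize}
Note that $p\ge\kappa$. Independently, \emph{tests} occur at rate $\lambda$, and a test at $x$ absorbs the particle with probability $a(x)/\lambda$.

A \emph{reset state} $(t,y)$ is a particle at time $t$ and position $y$ with a uniformly distributed direction. A \emph{cycle} is its path up to the next reset, with termination ignored. It consists of $n$ flights with durations $\eps^2l_i$ and displacements $\eps l_iv_i$. The law of the \emph{skeleton} $(n,l_1,\dots,l_n)$ does not depend on the medium: $\bP(n=k)=\kappa(1-\kappa)^{k-1}$, and the $l_i$ are independent standard exponential variables. We set
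\[
L:=\sum_{i=1}^nl_i,\qquad Z:=\sum_{i=1}^nl_iv_i,\qquad S:=n+L,\qquad w:=e^{\beta S},\qquad \ol w:=\bE(w),
\]
where $\beta>0$ is fixed with $(1-\kappa)e^\beta<1-\beta$. Then $|Z|\le S$, $1\le S^6\le Cw$, and $\ol w$ is finite and explicit. Under the \emph{tilted law}, which has density $w/\ol w$, the number $n$ is still geometric and the $l_i$ are still independent exponentials.

The \emph{frozen cycle} at $y$ uses $p(y,\cdot)$ at all its events. Its law is invariant under orthogonal maps of the directions. Let $x_i:=y+\eps\sum_{k\le i}l_kv_k$. Let $c_i:=*$ if $v_{i+1}=v_i$, and $c_i:=v_i\cdot v_{i+1}$ otherwise. The true cycle has the density
\[
\omega:=\prod_{i=1}^{n-1}\frac{p(x_i,c_i)}{p(y,c_i)}
\]
with respect to the frozen one. Since $p\ge\kappa$ is Lipschitz and the skeletons have the same law,
\begin{equation}\label{eq:omega}
|\log\omega|\le C\eps S^2,\qquad \bE_y(\omega\mid n,l_1,\dots,l_n)=1.
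\end{equation}
Here and below, $\bE_y$ refers to the frozen cycle at $y$.

\subsection{Sweeping}

Fix a scale $r\in[\eps,1]$ and a base point $(t_0,x_0)$, and put $h:=\eps/r$. In \emph{local coordinates}, $z=(\tau,\xi)$ stands for the time $t_0+r^2\tau$ and the position $y=x_0+r\xi$. Let $\varphi$ be the indicator of the unit box $[0,1)^{1+d}$, and let $\cN(z):=\{z':|\tau'-\tau|\le1,\ |\xi'-\xi|\le1\}$.

A cycle is \emph{regular} if $S\le h^{-1/2}$ and it contains no test. Otherwise it is \emph{exceptional}. A regular cycle from $z$ stays in $\cN(z)$. Given the flights, the probability of being regular is
\[
\chi:=e^{-\lambda\eps^2L}\,\one_{\{S\le h^{-1/2}\}}.
\]
We define
\[
\cR u(z):=\bE_y\big(\chi\omega\,u(\tau+h^2L,\xi+hZ)\big),\qquad
\cR^*G(z):=\bE_y\big(\chi\omega\,G(\tau-h^2L,\xi+hZ)\big).
\]

\begin{prop}\label{prop:cycle}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
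\item $\bE_y(L)=1/\kappa$ and $\bE_y(|Z|^2)=2dD(y)/\kappa$.
\item $\int G\,\cR u\,dz=\int u\,\cR^*G\,dz$ for bounded measurable $u$ and integrable $G$.
\item For all $s\ge\eps$ and every initial reset state at a time $t\ge0$, the expected number of reset states visited in $\{\delta\le s\}$ before termination is at most $C(s/\eps)^2$.
\end{enumerate}
\end{prop}
\begin{proof}See Appendix~\ref{app:cycle}.\end{proof}

Let $f$ be a bounded measurable function of the terminal state and $\gamma\ge0$ a bounded measurable function of the reset state. For a particle started from a reset state $z$, with successive reset states $z=z_0,z_1,\dots$ before termination, put
\begin{equation}\label{eq:u}
u(z):=\bE\Big(f(Y)+\sum_k\gamma(z_k)\Big).
\end{equation}
This function is bounded, by (iii) with $s=1$. We extend it by $u:=f$ to terminal states. Let $\cE u(z)$ be the expectation, on the event that the first cycle is exceptional, of $u$ at the reset or terminal state that this cycle produces.

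\begin{lem}\label{lem:sweep}
Let $G\ge0$ be bounded with compact support. Suppose that $\delta>0$ on the unit box and on $\cN(z)$ whenever $G(z)>0$. With $\nu:=\varphi+\kappa h^{-2}(\cR^*G-G)$ we have
\begin{equation}\label{eq:sweep}
\int\varphi u\,dz=\int\nu u\,dz+\kappa h^{-2}\int G\,\cE u\,dz+\kappa h^{-2}\int G\gamma\,dz .
\end{equation}
\end{lem}
\begin{proof}
A regular cycle from a point with $G>0$ cannot terminate. The Markov property therefore gives $u=\gamma+\cR u+\cE u$ at such points. Multiply by $\kappa h^{-2}G$, integrate, and apply Proposition~\ref{prop:cycle}(ii).
\end{proof}

Suppose that $\nu\ge0$. For $\gamma=0$, the lemma says that a reset state with density $\varphi$ may be replaced by a mixture of a reset state with density $\nu$ and the outcome of an exceptional cycle. The law of $Y$ does not change. The last term of \eqref{eq:sweep} counts the cycles that have been skipped. It remains to choose $G$ and to sample from $\nu$.

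\section{Antithetic Sweeping Scheme}\label{sec:anti}

\subsection{The Antithetic Average}

Draw one frozen cycle at $y$ and an independent Haar distributed orthogonal matrix $O$. Let $O_Z$ be an orthogonal matrix, measurable in $Z$, with $O_ZZ=|Z|e_1$. Let $\Pi_i$ swap the coordinates $1$ and $i$. Applying the $2d$ matrices
\[
\pm\,O\,\Pi_i\,O_Z,\qquad i=1,\dots,d,
\]
to all directions of the cycle gives $2d$ \emph{antithetic copies} with a common skeleton. We denote their displacements by $Z_j$ and their densities by $\omega_j$. The antithetic average and its coarse counterpart are
\begin{align}
\ol A[G](z)&:=\frac{\kappa}{h^2}\Big(\frac{\chi}{2d}\sum_{j=1}^{2d}\omega_j\big(G(\tau-h^2L,\xi+hZ_j)-G(z)\big)-(1-\chi)G(z)\Big),\label{eq:fine}\\
A^c[G](z)&:=\kappa\Big(\frac{|Z|^2}{2d}\,\Delta_\xi G(z)-L\,\partial_\tau G(z)\Big).\label{eq:coarse}
\end{align}
The sum in \eqref{eq:fine} is omitted when $\chi=0$.

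\begin{thm}\label{thm:anti}
Let Assumption~\ref{ass} hold and let $G\in C^3(\cN(z))$. Then, at $z$,
\[
\bE_y\big(\ol A[G]\big)=\kappa h^{-2}(\cR^*G-G),\qquad
\bE_y\big(A^c[G]\big)=D(y)\Delta_\xi G-\partial_\tau G.
\]
Moreover, for every realization, $h^{-2}(1-\chi)\le C(h+r)w$ and
\begin{equation}\label{eq:anti}
\big|\ol A[G]-A^c[G]\big|\le C\,\|G\|_{C^3(\cN(z))}\,(h+r)\,w .
\end{equation}
\end{thm}
\begin{proof}See Appendix~\ref{app:anti}.\end{proof}

\begin{rem}
With a single copy, the left side of \eqref{eq:anti} is in general of order $h^{-1}$. With the pair $\pm Z$ alone it is of order one. Proposition~\ref{prop:pos} below needs it to be small.
\end{rem}

\subsection{Boxes and the Sweeping Profile}

A \emph{box} of side $s$ is a translate of $[0,s^2)\times[0,s)^d$, and $z_Q$ denotes the lower corner of the box $Q$. A \emph{grid} is a nested family of partitions of $\bR^{1+d}$ into boxes of side $2^j$, $j\in\mathbb Z$, that contains the unit box.

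The following \emph{box rule} writes a density as a mixture of uniform laws on grid boxes. Let $m\ge0$ have oscillation at most $\Lambda s$ on every grid box of side $s\le2^{j_0}$. To a pair $(z,U)$ with $0<U<m(z)$ assign the largest grid box $Q\ni z$ of side $s\le2^{j_0}$ such that
\begin{equation}\label{eq:boxrule}
U<m(z_Q)-\Lambda s.
\end{equation}
We write $2^J$ for its side.

\begin{lem}\label{lem:box}
Under Lebesgue measure on $\{0<U<m(z)\}$, the point $z$ is uniformly distributed in $Q$, given $Q$. For $j\le j_0$, the set $\{J<j\}$ has measure at most $2^{j+1}\Lambda\,|\{m>0\}|$.
\end{lem}
\begin{proof}
Condition \eqref{eq:boxrule} implies $U<m$ on all of $Q$. Whether it holds for $Q$ and fails for the ancestors of side at most $2^{j_0}$ depends only on $Q$ and $U$. So the pairs assigned to $Q$ form a product set $Q\times I_Q$. If $J<j$, the condition fails for the box of side $2^j$ that contains $z$, and hence $m(z)-2^{j+1}\Lambda\le U<m(z)$.
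\end{proof}

We now choose $G$ so that a sweep tends to produce larger boxes. Let $D_0:=D(x_0)$ and $\cH:=D_0\Delta_\xi-\partial_\tau$. Fix three piecewise polynomial functions of class $C^4$:
\begin{itemize}
\item $\vartheta:\bR^{1+d}\to[0,1]$ is supported in the open unit box and has integral $1/2$;
\item $B_1:\bR\to[0,1]$ is non-increasing, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$;
\item $F_1:\bR\to[0,\infty)$ is convex, vanishes on $(-\infty,1]$ and has slope $1$ on $[2,\infty)$.
\end{itemize}
For a large integer $N$ put
\begin{gather*}
\alpha:=N^{-d-2},\qquad M:=N^{\frac12+\frac1{4d}},\qquad \cK:=[-1,2N+1]\times[-M,M]^d,\\
B(\tau):=B_1(\tau/N),\qquad F(s):=\alpha F_1(s/\alpha).
\end{gather*}
Let $g$ be the heat potential of $\vartheta$, so that $\cH g=-\vartheta$ and $g=0$ for $\tau\le0$. Its derivatives in $z$ up to order three are continuous in $(z,D_0)$. By the Weierstrass theorem there is a polynomial $P$ in $(z,D_0)$ with
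\begin{equation}\label{eq:P}
\big\|P-g+\alpha(\tau+1)\big\|_{C^3(\cK)}\le\frac{\alpha}{2(1+dD_+)}\qquad\text{for all }D_0\in[D_-,D_+].
\end{equation}
On $\cK$ we define
\begin{equation}\label{eq:G}
G:=B\,F(P),\qquad \Gamma:=B\,F'(P),
\end{equation}
and
\begin{equation}\label{eq:m}
m_1:=\varphi-\vartheta,\qquad m_2:=|B'|F(P),\qquad
m_3:=(1-\Gamma)\vartheta+\Gamma(\cH P+\vartheta)+D_0BF''(P)|\nabla_\xi P|^2 .
\end{equation}
Outside $\cK$ these functions are set to zero. The chain rule gives $m:=m_1+m_2+m_3=\varphi+\cH G$ on $\cK$. This is the diffusion approximation of $\nu$.

\begin{prop}\label{prop:profile}
There are integers $b\ge3$ and $N$, and constants $\Lambda_1,\Lambda_2,\Lambda_3$, such that the following holds for all $D_0\in[D_-,D_+]$ and every grid.
\begin{enumerate}[label=(\roman*)]
\item $G$ and $\Gamma$ vanish outside $(0,2N)\times(2-M,M-2)^d$, and $\int G\,dz\ge1$. On $\cK$ we have $\cH P+\vartheta\ge\alpha/2$ and $m_1,m_2,m_3\ge0$.
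\item Let $0\le\eta\le1/(8|\cK|)$. The box rule applies to $(m_i-\eta)_+$ with $\Lambda=\Lambda_i$, where $j_0=b$ for $i=2$ and $j_0=0$ for $i=1,3$. Lebesgue measure $\mu$ on the disjoint union of the three subgraphs has total mass at least $1-3\eta|\cK|$, and
\begin{equation}\label{eq:drift}
\mu(J=b)\ge\frac14,\qquad\int J\,d\mu\ge2 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}See Appendix~\ref{app:anti}.\end{proof}

\subsection{A Non-negative Estimator}

Fix $b$, $N$ and $P$ from now on. By Theorem~\ref{thm:anti} there is a constant $C_1$ with $|\ol A[H]-A^c[H]|\le C_1(h+r)w$. This holds for $H=G$ at every point, and for $H=P$ at every point with $\Gamma>0$. The variables
\[
\Xi[H]:=D(y)\Delta_\xi H-\partial_\tau H-A^c[H]+C_1(h+r)(w-\ol w)
\]
are computable and have mean zero under $\bE_y$. On $\cK$ we have $|D(y)-D_0|\le Cr$. Hence there is a constant $C_2$ such that, at the same points,
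\begin{equation}\label{eq:lower}
\ol A[H]+\Xi[H]\ge\cH H-\eta,\qquad \eta:=C_2(h+r).
\end{equation}
For $z\in\cK$ we define
\begin{equation}\label{eq:nuhat}
\widehat\nu(z):=\varphi+\ol A[G]+
\begin{cases}
\Xi[G],& m(z)>\eta,\\
\Gamma\,\Xi[P],& m(z)\le\eta.
\end{cases}
\end{equation}

\begin{prop}\label{prop:pos}
Let $\eta\le\alpha/2$. The function $\nu$ of Lemma~\ref{lem:sweep} vanishes outside $\cK\cap\{\tau\ge0\}$, and $\bE_y(\widehat\nu)=\nu$ on $\cK$. There is a constant $C_3$ such that, for every realization,
\[
\sum_{i=1}^3(m_i-\eta)_+\le\widehat\nu\le\widehat\nu+\kappa h^{-2}(1-\chi)G\le C_3w .
\]
\end{prop}
\begin{proof}See Appendix~\ref{app:anti}.\end{proof}

\section{Multilevel Exact Simulation}\label{sec:ml}

Choose $\rho\ge\sqrt d+2$ so that every box of side at most $2^b$ that meets $\cK$ lies within parabolic distance $\rho$ of the origin. Put $C_4:=3C_2|\cK|$ and fix
\begin{equation}\label{eq:K}
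K\ge\max\big\{2\rho,\ 4C_2/\alpha,\ 16C_2|\cK|\big\}.
\end{equation}
The boxes of \emph{level} $\ell\in\mathbb Z$ have side $r_\ell:=2^\ell K\eps$ and corners in $r_\ell^2\mathbb Z\times r_\ell\mathbb Z^d$. Each has $2^{d+2}$ children on level $\ell-1$. A box $Q$ of level $\ell$ is \emph{admissible} if
\[
\ell\ge0\qquad\text{and}\qquad\delta(z_Q)\ge Kr_\ell .
\]
For such a box we use local coordinates with base point $z_Q$ and $r=r_\ell$. Then $h,r\le1/K$, so $\eta\le\min\{\alpha/2,1/(8|\cK|)\}$. Also $\delta\ge Kr/2$ on $\cK$. Thus Lemma~\ref{lem:sweep} and all results of Section~\ref{sec:anti} apply.

The algorithm is a Markov chain. Its states are reset states, admissible boxes and terminal states. A box stands for a reset state that is uniformly distributed in it. The particle is simulated directly up to its first reset or its termination. The following two steps are then applied until a terminal state is reached, and this state is returned.

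\paragraph{Sweep from an admissible box.} Draw $z$ uniformly from $\cK$. Draw a frozen cycle at the corresponding position $y$ from the tilted law, together with its antithetic copies. Draw $U$ uniformly from $(0,C_3w)$. Take the first case that applies.
\begin{enumerate}[label=(\alph*)]
\item If $U<\sum_i(m_i-\eta)_+(z)$, stack the three subgraphs on top of each other and apply the box rule in the one that contains $(z,U)$. As long as the resulting box has a non-negative level and is not admissible, replace it by a uniformly chosen child. If the final box is admissible, move to it. Otherwise move to a reset state drawn uniformly from it.
\item If $U<\widehat\nu(z)$, move to the reset state $z$.
\item If $U<\widehat\nu(z)+\kappa h^{-2}(1-\chi)G(z)$, simulate a true cycle from $z$ with the drawn skeleton and fresh directions. If $S\le h^{-1/2}$, condition it to contain a test. Move to the reset or terminal state that it produces.
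\item Otherwise repeat the draw.
\end{enumerate}

\paragraph{Direct step from a reset state $(t,x)$.} Simulate two cycles, stopping at termination, and move to the resulting state, with one exception. Let $Q$ be the box of level $0$ whose spatial cell contains $x$ and whose time interval begins in $[t+r_0^2,t+2r_0^2)$. Suppose that $\delta(t,x)\ge4K^2\eps$, that the two cycles were single flights $(l_1,v_1)$ and $(l_2,v_2)$ without tests, and that the end point lies in $Q$. Then, with probability
\begin{equation}\label{eq:entry}
c_K\,e^{(1+\lambda\eps^2)(l_1+l_2)}\,l_2^{\,d-1}(1-v_1\cdot v_2),\qquad
c_K:=\frac{e^{-3(1+\lambda)K^2}}{2(3K^2)^{d-1}},
\end{equation}
discard the end point and move to the box $Q$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold. There is a constant $C$ such that, for all $\eps\in(0,1/2]$ and all $(x,v)\in\Omega\times\bS$, the algorithm stops almost surely, its output has exactly the law of $Y=(\zeta,X_\zeta,V_\zeta)$, and its expected cost is at most
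\[
C\log(1/\eps).
\]
\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\begin{cor}
Let Assumption~\ref{ass} hold with $T<\infty$, and let $\psi_0,\psi_b,q$ be measurable, bounded by one, and available at unit cost. For every $(x,v)\in\Omega\times\bS$ and $\tol\in(0,1)$, there is an unbiased estimator of $\psi(T,x,v)$ with root mean square error at most $\tol$ and expected cost at most $C(1+T)^2\tol^{-2}\log(1/\eps)$.
\end{cor}
\begin{proof}
Start the particle from $(x,-v)$. The first two terms in \eqref{eq:FK} are functions of $Y$. For the third, run the algorithm with a horizon $T'$ that is uniform on $(0,T)$. Score $Tq(T-T',X_{T'},-V_{T'})$ if the particle reaches time $T'$ inside $\Omega$, and zero otherwise. The total score is unbiased and bounded by $1+T$. Average $\lceil(1+T)^2\tol^{-2}\rceil$ independent copies.
\end{proof}

\begin{rem}
For bounded $\Omega$, Theorem~\ref{thm:main} allows $T=\infty$. It then gives the joint law of the exit or absorption point, the final direction and the time of flight, at the same cost.
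\end{rem}

\section{Conclusions}\label{sec:concl}

Exact simulation of transport in a thick heterogeneous medium needs only logarithmically many operations in the optical thickness. The antithetic average does more here than reduce a variance. It bounds the correction to the coarse model for every sample, which is what rejection sampling requires.

Several questions remain. We do not know whether the logarithm is necessary for Lipschitz domains. The Lipschitz continuity of $\Sigma$ enters through \eqref{eq:omega}, so material interfaces are not covered. We have also treated only particles of a single speed. Finally, a practical code would need a much better profile $G$ and a much better way of entering level $0$ than those used in the proof.

\appendix
\section{Proofs of Section~\ref{sec:cycles}}\label{app:cycle}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
(i) We have $\bE_y(L)=\bE(n)=1/\kappa$. For a frozen cycle, rotational symmetry gives
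\[
\bE_y\big(v_{i+1}\one_{\{n>i\}}\mid n\ge i,\,v_1,\dots,v_i\big)=\theta v_i,\qquad
\theta:=1-\sigma(y)+\int_\bS(v\cdot v')\Sigma(y,v\cdot v')\,dv'=1-\frac1{dD(y)}.
\]
Since $\bE(l_i)=1$ and $\bE(l_i^2)=2$,
\[
\bE_y(|Z|^2)=\sum_{i\ge1}(1-\kappa)^{i-1}\Big(2+2\sum_{k\ge1}\theta^k\Big)=\frac{2}{\kappa(1-\theta)}=\frac{2dD(y)}\kappa .
\]

(ii) The left side is the sum over $n$ of the integral of
\[
\kappa\,e^{-L}\chi\prod_{i=1}^{n-1}p(x_i,c_i)\;G(\tau,\xi)\,u(\tau+h^2L,\xi+hZ)
\]
with respect to $dz\,dl_1\cdots dl_n\,dv_1\prod_{i<n}\big(\delta_{v_i}(dv_{i+1})+dv_{i+1}\big)$. The measure on the directions is a sum over the sets of indices at which the direction is kept. In each summand, the runs of equal directions are independent and uniform. This measure is therefore invariant under $(v_i)\mapsto(-v_{n+1-i})$. Take the end point as the new variable $z$, and replace $(l_i,v_i)$ by $(l_{n+1-i},-v_{n+1-i})$. The pairs $(x_i,c_i)$ are traversed in reverse order, $L$ and $\chi$ are unchanged, and $Z$ changes sign. The result is the right side.

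(iii) Let $\eps W$ be the displacement of a true cycle from an arbitrary point $y$. Then $\bE|W|^3\le C$. Cycles with one flight show that $\bE(e\cdot W)^2\ge2\kappa/d$ for all $e\in\bS$. Since $\bE_y(Z)=0$, \eqref{eq:omega} gives
\[
|\bE W|=\big|\bE_y\big((\omega-1)Z\big)\big|\le C\eps\,\bE(S^3)+2\,\bE\big(S\one_{\{S>\eps^{-1/2}\}}\big)\le C\eps .
\]

Let $s\le1$ and $h:=\eps/s$, and consider a reset at $x\in\Omega$ with $\operatorname{dist}(x,\Omega^c)\le s$. By Assumption~\ref{ass}(iii) there is a ball $B(x',\varrho s)\subseteq\Omega^c$ with $|x-x'|\le2s$. Use the coordinate $\xi=(y-x')/s$ and let $H(\xi):=e^{-k|\xi|^2}$. Taylor's formula gives
\[
\bE H(\xi+hW)-H(\xi)\ge h^2H(\xi)\Big(\frac{4\kappa}{d}k^2|\xi|^2-Ck(1+|\xi|)\Big)-C_kh^3 ,
\]
where $C$ does not depend on $k$. Choose $k$ large and then $h_0$ small. For $h\le h_0$, the right side is at least $ch^2$ on the annulus $\varrho\le|\xi|\le3$.

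Follow the reset positions, ignoring termination, until they leave the annulus. Call this a trial. Since $0\le H\le1$, optional stopping shows that a trial has at most $Ch^{-2}$ cycles in expectation. It also shows that the trial ends in $\{|\xi|<\varrho\}$ with probability at least $e^{-4k}-e^{-9k}>0$. In that case the particle has terminated. Start a new trial at the first reset in the layer $\{\operatorname{dist}(\cdot,\Omega^c)\le s\}$ at or after the end of the previous trial. The expected number of trials is bounded, so the expected number of resets in this layer is at most $Ch^{-2}$.

Resets occur at rate $\kappa\eps^{-2}$. The expected number of them at times in $[T-s^2,T)$ is thus at most $1+\kappa h^{-2}$. This proves the claim for $\eps/h_0\le s<1$.

Next, the expected total number of resets is at most $C\eps^{-2}$. For $T<\infty$ it is at most $1+\kappa T\eps^{-2}$. For $\operatorname{diam}\Omega\le1$ and $\eps\le h_0$, use the spatial layer with $s=1$. For $\operatorname{diam}\Omega\le1$ and $\eps>h_0$, the first flight of each cycle leaves $\Omega$ with probability at least $e^{-1/h_0}$. This settles $s\ge1$. The range $\eps\le s<\eps/h_0$ follows by monotonicity in $s$.
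\end{proof}

\section{Proofs of Section~\ref{sec:anti}}\label{app:anti}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Given the cycle, each matrix $\pm O\Pi_iO_Z$ is Haar distributed. Each copy therefore has the law of the frozen cycle. By \eqref{eq:omega}, $\bE_y(\chi\omega_j)=\bE_y(\chi)$, which yields the first mean. The second is Proposition~\ref{prop:cycle}(i). Furthermore,
\[
h^{-2}(1-\chi)\le h^{-2}\lambda\eps^2S+h^{-2}\one_{\{S>h^{-1/2}\}}\le\lambda r^2S+hS^6\le C(h+r)w .
\]

To prove \eqref{eq:anti}, normalize $\|G\|_{C^3(\cN(z))}=1$. If $S>h^{-1/2}$, then $\chi=0$. In this case $|\ol A[G]|\le h^{-2}\le hS^6$ and $|A^c[G]|\le CS^2\le ChS^4$.

Now let $S\le h^{-1/2}$. The points $z_j:=(\tau-h^2L,\xi+hZ_j)$ lie in $\cN(z)$, and $|G(z_j)-G(z)|\le ChS$. Since $\eps S^2\le r\le1$, \eqref{eq:omega} gives $|\chi\omega_j-1|\le C\eps S^2$. Replacing $\chi\omega_j$ by $1$ in \eqref{eq:fine} therefore changes $\ol A[G]$ by at most
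\[
Ch^{-2}\cdot\eps S^2\cdot hS=CrS^3 .
\]
The term with $1-\chi$ was bounded above. The vectors $Z_j$ are $\pm|Z|Oe_i$, $i=1,\dots,d$, so that
\[
\frac1{2d}\sum_jZ_j=0,\qquad\frac1{2d}\sum_jZ_jZ_j^\top=\frac{|Z|^2}{d}\,I .
\]
Taylor's formula now gives
\[
\Big|\frac1{2d}\sum_j\big(G(z_j)-G(z)\big)-h^2\Big(\frac{|Z|^2}{2d}\Delta_\xi G(z)-L\partial_\tau G(z)\Big)\Big|\le Ch^3S^3 .
\]
Adding the three errors proves \eqref{eq:anti}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
In this proof, $C$ does not depend on $N$ or $b$, and all bounds are uniform in $D_0$. The heat kernel representation of $g$ yields the following facts for large $N$.
\begin{itemize}
\item $g\ge0$, $\|g\|_{C^3}\le C$, and $\int g(\tau,\xi)\,d\xi=1/2$ for $\tau\ge1$.
\item For $\tau\ge N$, we have $g\le CN^{-d/2}$ and $|\nabla_\xi g|+|\partial_\tau g|\le CN^{-(d+1)/2}$.
\item For $\tau\le2N+1$, both the supremum and the $\xi$-integral of $g$ over $\{|\xi|_\infty\ge M-2\}$ are at most $C\exp(-cN^{1/(2d)})\le\alpha/2$.
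\end{itemize}

(i) By \eqref{eq:P}, $P\le g+\alpha/2$ on $\cK$. Hence $P\le\alpha$ where $\tau\le0$ or $|\xi|_\infty\ge M-2$, and $F(P)$ and its derivatives vanish there. Also $B=0$ for $\tau\ge2N$. This proves the statement on the supports. In particular $G\in C^3(\bR^{1+d})$, and $m=\varphi+\cH G$ everywhere.

Since $\cH(g-\alpha(\tau+1))=\alpha-\vartheta$, \eqref{eq:P} gives $\cH P+\vartheta\ge\alpha/2$. Together with $0\le\Gamma\le1$ and $F''\ge0$, this shows that each $m_i$ is non-negative. From $F(s)\ge s-2\alpha$ we obtain, for $1\le\tau\le2N$,
\begin{equation}\label{eq:mass}
\int_{[-M,M]^d}F(P)\,d\xi\ge\frac12-C\alpha NM^d\ge\frac12-\frac CN .
\end{equation}
Integration over $1\le\tau\le N$ gives $\int G\,dz\ge1$ for large $N$.

(ii) We have $\int m\,dz=1$ and $\int m_1\,dz=1/2$. Since $\int|B'|\,d\tau=1$, \eqref{eq:mass} implies
\[
\int m_2\,dz\ge\frac12-\frac CN,\qquad\int m_3\,dz\le\frac CN .
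\]
Passing from $m_i$ to $(m_i-\eta)_+$ removes mass at most $\eta|\cK|$ and does not increase oscillations. This proves the bound on the total mass. Let $\mu_i$ be the part of $\mu$ that belongs to $m_i$. We use $\int J_-\,d\mu_i=\sum_{j\le0}\mu_i(J<j)$, where $J_-:=\max(-J,0)$.

A grid box of side at most one is contained in the unit box or disjoint from it. So $m_1$ admits a constant $\Lambda_1$ that depends only on $\vartheta$. As $|\{m_1>0\}|\le1$, Lemma~\ref{lem:box} gives $\int J_-\,d\mu_1\le4\Lambda_1$. We fix
\[
b:=\lceil16\Lambda_1\rceil+12 .
\]

The function $m_2$ is supported in $N\le\tau\le2N$, where $|B'|\le C/N$ and $|B''|\le C/N^2$. Its Lipschitz constant is thus at most $CN^{-(d+3)/2}$, and we may take $\Lambda_2=C2^bN^{-(d+3)/2}$. Since $|\cK|\le CN^{d/2+5/4}$, we get $\Lambda_2|\cK|\le C2^bN^{-1/4}$. By Lemma~\ref{lem:box}, both $\mu_2(J<b)$ and $\int J_-\,d\mu_2$ tend to zero as $N\to\infty$, uniformly in $\eta$.

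The function $m_3$ has Lipschitz constant at most $C\alpha^{-2}$. We may therefore take $\Lambda_3$ with $\Lambda_3|\cK|\le N^C$. Then
\[
\int J_-\,d\mu_3\le\sum_{j\le0}\min\Big\{\frac CN,\,2^{j+1}N^C\Big\}\le\frac{C\log N}{N}.
\]

For large $N$ it follows that $\mu(J=b)\ge\frac12-\frac18-o(1)\ge\frac14$, and that $\int J\,d\mu\ge b/4-4\Lambda_1-1\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
The value $\cR^*G(z)$ depends only on $G$ at points of $\cN(z)$ with earlier times. The statement on the support thus follows from Proposition~\ref{prop:profile}(i). The mean is given by Theorem~\ref{thm:anti}, because the case distinction in \eqref{eq:nuhat} does not depend on the cycle. The upper bound follows from the same theorem and $|A^c[H]|\le Cw$.

If $m(z)>\eta$, then \eqref{eq:lower} gives $\widehat\nu\ge m-\eta\ge\sum_i(m_i-\eta)_+$. If $m(z)\le\eta$, we have to show that $\widehat\nu\ge0$.

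Suppose first that $\Gamma(z)=0$. Then $G(z)=0$, so $\ol A[G]\ge0$ and $\widehat\nu\ge0$.

Now suppose that $\Gamma(z)>0$, so that $\cN(z)\subseteq\cK$. When $\chi>0$, the points $z_j$ lie in $\cN(z)$ and have earlier times than $z$. The function $B$ is non-increasing, and $F$ is non-negative and convex with $F(0)=0$. Therefore
\[
G(z_j)-G(z)\ge B(\tau)\big(F(P(z_j))-F(P(z))\big)\ge\Gamma(z)\big(P(z_j)-P(z)\big),\qquad G(z)\le\Gamma(z)P(z).
\]
Since $\omega_j\ge0$ and $0\le\chi\le1$, it follows that $\ol A[G]\ge\Gamma\,\ol A[P]$ at $z$. By \eqref{eq:lower} and Proposition~\ref{prop:profile}(i),
\[
\widehat\nu\ge\varphi+\Gamma(\cH P-\eta)\ge(\varphi-\Gamma\vartheta)+\Gamma(\alpha/2-\eta)\ge0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- Exactness and Complexity}\label{app:main}

We extend the function $u$ of \eqref{eq:u} to boxes by letting $u(Q)$ be its average over $Q$. The next state of the algorithm is denoted by $z'$.

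\begin{lem}\label{lem:stepS}
A sweep from an admissible box $Q$ has expected cost at most $C$, and
\begin{equation}\label{eq:stepS}
u(Q)=\bE\big(u(z')\big)+\kappa h^{-2}\int G\gamma\,dz .
\end{equation}
The accepted pair $(z,U)$, restricted to case (a), has the distribution $\mu$ of Proposition~\ref{prop:profile}. The other two cases have total probability at most $C_4(h+r)$.
\end{lem}
\begin{proof}
The tilt $w/\ol w$ cancels against the density $1/(C_3w)$ of $U$. One draw thus has the constant density $(|\cK|\,\ol w\,C_3)^{-1}$ on $\{0<U<C_3w\}$, with respect to the product of $dz$, the untilted law of the frozen cycle with its copies, and $dU$. By Proposition~\ref{prop:pos}, the accepted set lies in this region and has measure
\[
\int\nu\,dz+\kappa h^{-2}\,\bE(1-\chi)\int G\,dz .
\]
This equals one, by \eqref{eq:sweep} with $f=1$ and $\gamma=0$. So each draw is accepted with probability $(|\cK|\,\ol w\,C_3)^{-1}$, and the accepted draw is distributed according to the product measure on the accepted set.

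The threshold in case (a) does not depend on the cycle and never exceeds $\widehat\nu$. Hence $(z,U)$ has the distribution $\mu$ in case (a), and $1-\int d\mu\le3\eta|\cK|=C_4(h+r)$. In cases (a) and (b) together, $z$ has density $\bE_y(\widehat\nu)=\nu$. By Lemma~\ref{lem:box}, replacing $z$ by its box does not change the mean of $u$. Neither does the passage to a uniform child or a uniform point. These two cases therefore contribute $\int\nu u\,dz$ to $\bE(u(z'))$.

In case (c), the skeleton is weighted by $1-\chi$, its conditional probability of being exceptional. The rest of the cycle is drawn from its conditional law. This case contributes $\kappa h^{-2}\int G\,\cE u\,dz$. Now \eqref{eq:stepS} follows from \eqref{eq:sweep}.

New directions are generated by rejection from the uniform law, with acceptance probability at least $2\kappa$. Given the skeleton, a draw and a possible cycle in case (c) thus cost at most $CS$ in expectation. The mean of $S$ under the tilted law is finite, and the expected number of draws is a constant. The box rule inspects at most $b+1+J_-$ boxes, and $\int J_-\,d\mu\le b$ by \eqref{eq:drift}. Every box that it returns lies in the region $\delta\ge Kr_\ell/2=Kr_{\ell-1}$, where $\ell$ is the level of $Q$. So the subdivision stops at level $\ell-1$ at the latest, after at most $b+1$ replacements.
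\end{proof}

\begin{lem}\label{lem:stepD}
A direct step from a reset state $z$ has expected cost at most $C$. It satisfies $u(z)\ge\bE(u(z'))+\gamma(z)$, with equality if $\gamma=0$. If $\delta(z)\ge4K^2\eps$, then $z'$ is an admissible box with probability at least $c$.
\end{lem}
\begin{proof}
The cost bound is clear. Without the exception, the relation for $u$ is the Markov property. It suffices to show that the exception has probability at least $c$, that $Q$ is admissible, and that the discarded end point is uniformly distributed in $Q$.

Let $\delta(z)\ge4K^2\eps$. The corner of $Q$ has parabolic distance at most $(\sqrt d+\sqrt2)K\eps\le K^2\eps$ from $z$, so $Q$ is admissible. Write the points of $Q$ as $z+(\eps^2s,\eps\xi)$. Then $K^2\le s<3K^2$ and $|\xi|\le\sqrt d\,K<s$. A path that ends in $Q$ has length less than $3K^2\eps$ and duration less than $3K^2\eps^2$. It therefore reaches neither $\partial\Omega$ nor the time $T$. Also, $l_1+l_2<3K^2$ shows that \eqref{eq:entry} is at most one.

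Fix $v_1$. The map
\[
(l_1,\,l_2v_2)\mapsto(s,\xi)=(l_1+l_2,\ l_1v_1+l_2v_2)
\]
has Jacobian $1-v_1\cdot v_2$. Up to null sets it is a bijection onto the cone $\{|\xi|<s\}$, with inverse determined by $l_1=(s^2-|\xi|^2)/(2(s-\xi\cdot v_1))$. On the event that both cycles are single flights without tests, $(s,\xi)$ therefore has density
\[
\frac{\kappa^2\,e^{-(1+\lambda\eps^2)s}}{s_d\,l_2^{\,d-1}(1-v_1\cdot v_2)} .
\]
Multiplication by \eqref{eq:entry} gives the constant $\kappa^2c_K/s_d$. The discarded point is thus uniform in $Q$, and the exception has probability $\kappa^2c_KK^{d+2}/s_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial simulation has bounded expected cost, so we may start from a reset state. Put $\cL:=\log_2(1/\eps)\ge1$. Admissible levels satisfy $2^\ell K^2\eps\le1$. Hence $\ell+1\le\cL$, and the sum of $r_\ell$ over these levels is at most one. All counts below refer to the first $k$ steps of the algorithm, and all bounds are uniform in $k$.

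\emph{Steps close to termination.} Take $f=0$ and $\gamma=\one_{\{\delta\le s\}}$ with $s\ge\eps$. Assign the reward $\kappa h^{-2}\int G\gamma\,dz$ to a sweep and the reward $\gamma(z)$ to a direct step. We have $u\ge0$. By Lemmas~\ref{lem:stepS} and~\ref{lem:stepD}, the expected total reward is at most the initial value of $u$. Proposition~\ref{prop:cycle}(iii) bounds this by $C(s/\eps)^2$.

The choice $s=4K^2\eps$ shows that the expected number of direct steps from $\{\delta<4K^2\eps\}$ is at most $C$.

Call a sweep from a box $Q$ of level $\ell$ \emph{tight} if $\delta(z_Q)<2^{b+1}Kr_\ell$. For $s=2^{b+2}Kr_\ell$ we then have $\gamma=1$ on $\cK$, and the sweep earns at least $\kappa(r_\ell/\eps)^2$. Consequently,
\begin{equation}\label{eq:tight}
\bE(\text{number of tight sweeps on level }\ell)\le C\qquad\text{for every }\ell .
\end{equation}

\emph{All sweeps.} Assign the level $-1$ and the side $0$ to states that are not boxes, and define
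\[
\Phi:=(\text{level}+1)+C_4\,\cL\cdot(\text{side}).
\]
Then $0\le\Phi\le C\cL$, and direct steps do not decrease $\Phi$. Consider a sweep from level $\ell$, with $r=r_\ell$ and $h=2^{-\ell}/K$. Let $\ell'$ and $r'$ be the level and side of the next state.

Suppose that the sweep is not tight. Every box returned by the box rule then has $\delta\ge2^bKr$ at its corner, so no subdivision occurs. In case (a) we have $\ell'\ge\ell+J$, and in cases (b) and (c) we have $\ell'=-1$. By \eqref{eq:drift} and Lemma~\ref{lem:stepS},
\[
\bE(\ell'-\ell)\ge2-C_4(h+r)(\ell+1)\ge1-C_4\cL r,\qquad \bE(r')\ge2^br/4\ge2r .
\]
Here we used $h(\ell+1)\le1/K$ and $C_4\le K$. The expected increase of $\Phi$ is thus at least one.

In a tight sweep, subdivision lowers the level by at most $b+1$, and $r'\ge0$. So for every sweep the expected increase of $\Phi$ is at least
\[
1-(b+1+2C_4\cL r_\ell)\,\one_{\{\text{tight}\}} .
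\]
Summing over the steps and using \eqref{eq:tight}, we obtain
\[
\bE(\text{number of sweeps})\le C\cL+C\sum_{\ell\text{ admissible}}(1+\cL r_\ell)\le C\cL .
\]

\emph{Remaining direct steps.} By Lemma~\ref{lem:stepD}, each direct step from $\{\delta\ge4K^2\eps\}$ leads to a box with probability at least $c$. Every box is followed by a sweep. The expected number of such direct steps is therefore at most $(C\cL+1)/c$.

\emph{Conclusion.} Letting $k\to\infty$, the expected total number of steps is at most $C\cL$. In particular, the algorithm stops almost surely. Each step has conditional expected cost at most $C$, which proves the cost bound.

Finally, take $\gamma=0$ and an arbitrary bounded measurable $f$. By Lemmas~\ref{lem:stepS} and~\ref{lem:stepD}, the values of $u$ along the algorithm form a bounded martingale. Its initial mean is $\bE(f(Y))$, and its final value is $f$ evaluated at the output. The output therefore has the law of $Y$.
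\end{proof}

\end{document}
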